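\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{constr}[subsection]{Construction}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cat}{\mathcal{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}

\title{Hilbert's finiteness theorem over non-noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

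\begin{document}

\begin{abstract}
We prove that the invariants of a reductive or finite locally free group scheme acting on a finitely presented algebra are finitely presented whenever the base ring is stably coherent, for instance a valuation ring of any rank. The cohomology modules are finitely presented as well. In positive characteristic, no other base ring has this property. We also show that, for split reductive or finite groups over an arbitrary domain, the invariants become flat and finitely presented after a blow-up of the base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Geometric invariant theory rests on the finite generation of the ring of invariants $A^G$, where $G$ is a reductive group acting on a finitely generated algebra $A$. Over a field, this is due to Hilbert, Nagata \cite{Nagata} and Haboush \cite{Haboush}. Seshadri \cite{Seshadri} extended it to a large class of noetherian base rings, and Franjou and van der Kallen \cite{FvdK} to all of them; see also \cite{Alper}. The base rings of non-archimedean geometry, such as the ring of integers of $\mathbb{C}_p$, are not noetherian. Noetherian approximation does not settle the question for them: invariants do not commute with non-flat base change, so each enlargement of a noetherian subring of the base may create new generators.

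A ring $R$ is \textbf{stably coherent} if all the polynomial rings $R[x_1,\dots,x_r]$ are coherent. Noetherian rings, valuation rings and Pr\"ufer domains are examples. Our main result is the following.

\begin{teo}\label{main} Let $R$ be a stably coherent ring, and let $G$ be a reductive or finite locally free group scheme over $R$. Let $A$ be a finitely presented $R$-algebra with an action of $G$, and let $M$ be a finitely presented $A$-module with a compatible action.
\begin{itemize}
\item[$(1)$] The $R$-algebra $A^G$ is finitely presented.
\item[$(2)$] For each $i \geq 0$, the $A^G$-module $H^i(G,M)$ is finitely presented.
\item[$(3)$] Assume that some positive integer kills $H^i(G,A)$ and $H^i(G,M)$ for all $i>0$; this is automatic if $G$ is finite, or if $R$ has positive characteristic. Then $H^*(G,A)$ is a finitely presented $R$-algebra, and $H^*(G,M)$ is a finitely presented module over it.
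\end{itemize}
\end{teo}

Part $(3)$ extends the cohomological finite generation theorems of Friedlander--Suslin \cite{FS}, Touz\'e--van der Kallen \cite{TvdK} and van der Kallen \cite{vdK1,vdK2}. A bound on the torsion is also required in the noetherian statement (\cite{vdK1}, 10.5).

When $R$ contains $\mathbb{Q}$, invariants commute with base change, and $(1)$ holds with no hypothesis on $R$. In positive characteristic, our hypothesis is necessary:

\begin{teo}\label{converse} Let $R$ be a ring such that $mR=0$ for some integer $m \geq 2$. The following are equivalent:
\begin{itemize}
\item[$(i)$] The ring $R$ is stably coherent.
\item[$(ii)$] The conclusions of Theorem \ref{main} hold for all $G$, $A$ and $M$.
\item[$(iii)$] For any action of $\GL_m$ on a smooth $R$-algebra, the invariants form a finitely generated $R$-algebra.
\item[$(iv)$] For any action of $\Z/m\Z$ on an $R$-algebra $R[x_1,\dots,x_r]$, the invariants form a finitely generated $R$-algebra.
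\end{itemize}
\end{teo}

This determines the base rings containing a field over which Hilbert's theorem holds. For finite group schemes we obtain a characterization among all rings, cf. \ref{finite}. For reductive groups in mixed characteristic, we prove only that stable coherence is sufficient.

Our last theorem requires no coherence, but allows a modification of the base.

\begin{teo}\label{blowup} Let $S$ be a quasi-compact and quasi-separated scheme, and let $G$ be a split reductive or finite locally free $S$-group scheme, acting on a quasi-coherent $\Ow_S$-algebra $\A$ of finite type. Let $U \subseteq S$ be a quasi-compact open subset over which $\A$ is flat and finitely presented, and over which the formation of $\A^G$ commutes with any base change.

Then there is a blow-up $S' \to S$, with finitely presented center disjoint from $U$, such that $U$ is the complement of an effective Cartier divisor $D$ of $S'$, and such that the quotient $\A'$ of $\A_{S'}$ by its sections supported on $D$ has the following properties:
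\begin{itemize}
\item[$(1)$] The $\Ow_{S'}$-algebras $\A'$ and $\A'^G$ are flat and finitely presented.
\item[$(2)$] For any $S'$-scheme $T$, the homomorphism $(\A'^G)_T \to (\A'_T)^G$ is injective. It is bijective if the inverse image of $D$ in $T$ is an effective Cartier divisor.
\end{itemize}
If $S$ is integral, some nonempty $U$ satisfies the hypotheses.
\end{teo}

The proof of Theorem \ref{main} separates the group from the base ring. We may assume that $G = \GL_n$ and that $A = P \otimes_{\Z} R$, where $P$ is the symmetric algebra of a representation defined over $\Z$. We show that every finitely presented equivariant module is then obtained, through finitely many short exact sequences, from modules
$$
P \otimes_{\Z} L \otimes_{\Z} N,
$$
where $L$ is a representation over $\Z$ and $N$ is an $R$-module with trivial action. The cohomology of such a module is computed from that of $P \otimes_\Z L$ by the universal coefficient theorem. The noetherian theory is thus needed only over $\Z$.

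Section \ref{prelim} contains the reduction to $\GL_n$ and the statements of the known results that we use. The d\'evissage just described is carried out in Section \ref{devissage}. Its main step is an equivariant syzygy theorem, cf. \ref{syzygy}, which holds even when $R$ has infinite weak dimension. We deduce Theorem \ref{main} in Section \ref{proofmain} and Theorem \ref{converse} in Section \ref{necessity}. In Section \ref{flattening}, we derive Theorem \ref{blowup} from the flattening theorem of Raynaud and Gruson.

The closest earlier result is due to Zavyalov \cite{Zavyalov}, who proved $(1)$ of Theorem \ref{main} for a finite constant group acting on a flat algebra over a valuation ring. His argument uses that $A$ is finite over $A^G$. We know of no earlier result covering even $\mathrm{SL}_2$ over the ring of integers of $\mathbb{C}_p$. Other parts of geometric invariant theory over a general base are discussed in (\cite{BOW}, Appendix B). Hall and Li \cite{HallLi} have recently proved non-noetherian finiteness theorems for tame stacks and good moduli spaces, and for other stacks after tensoring with a compact complex. These rely on a bound on the cohomological dimension, which is not available here.

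\section{Coherent rings and co-affine groups}\label{prelim}

\subsection{}\label{coherent} Rings are commutative, with the exception of cochain and cohomology rings. Unadorned tensor products are over $\Z$. For a ring $B$ we write $B_R = B \otimes R$ when $B$ is defined over $\Z$. Polynomial rings have finitely many variables, and $M[e]$ denotes the kernel of multiplication by an integer $e$ on $M$.

A module is \textbf{coherent} if it is finitely generated and all its finitely generated submodules are finitely presented. Coherent modules are stable under kernels, cokernels and extensions. A ring is coherent if it is coherent as a module over itself, and its coherent modules are then the finitely presented ones. A finitely presented algebra over a stably coherent ring is stably coherent.

A valuation ring $V$ is stably coherent. Indeed, a finitely generated ideal of $V[x_1,\dots,x_r]$ is torsion-free, hence flat over $V$, hence finitely presented by (\cite{Stacks}, 053E). For Pr\"ufer domains and further examples, see (\cite{Glaz}, \S 7.3).

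\subsection{}\label{changering} Let $B'$ be a finitely generated associative algebra over a commutative ring $B$. We will use two elementary facts.
\begin{itemize}
\item[$(a)$] A $B'$-module which is finitely presented over $B$ is finitely presented over $B'$. Indeed, it is enough to add to a presentation over $B$ the relations giving the action of the generators of $B'$.
\item[$(b)$] If $B'$ is finitely presented as a $B$-module, then it is finitely presented as a $B$-algebra. Here one adds the multiplication table of the generators, and an expression for the unit.
\end{itemize}

\subsection{}\label{modules} Let $G$ be a flat affine group scheme over $R$. A $G$-module is a comodule $M$ over the Hopf algebra $R[G]$. Its cohomology $H^*(G,M)$ is that of the Hochschild complex $C(M)$, whose term in degree $i \geq 0$ is $M \otimes_R R[G]^{\otimes_R i}$, cf. (\cite{Jantzen}, I.4). The functor $C$ is exact, and cohomology commutes with flat base change. If $G$ comes from a group scheme over a ring $R_0$ mapping to $R$, the complex $C(M)$ is the same over $R$ and over $R_0$.

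If $G$ acts on an $R$-algebra $A$, an \textbf{equivariant $A$-module} is an $A$-module $M$ with a structure of $G$-module such that $A \otimes_R M \to M$ is a morphism of $G$-modules. The cup product makes $C(A)$ a differential graded ring, and $C(M)$ a differential graded module over it. The ring $H^*(G,A)$ is graded commutative.

\begin{defi}\label{coaffine} A flat and finitely presented group scheme $G$ over $R$ is \textbf{co-affine} if it is a closed subgroup of some $\GL_{n,R}$ such that the fppf quotient $\GL_{n,R}/G$ is an affine scheme.
\end{defi}

A finite locally free group scheme is co-affine Zariski locally on the base: it embeds by its regular representation, and the quotient is affine by (\cite{Jantzen}, I.5.5(6)). A split reductive group is co-affine: it embeds in some $\GL_n$ over $\Z$, and the quotient is affine by (\cite{Alper}, 9.4.1 and \S 9.7). Hence any reductive group scheme is co-affine \'etale locally on the base. Our proof of Theorem \ref{main} applies to every $G$ which becomes co-affine over a faithfully flat and finitely presented $R$-algebra.

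\begin{lem}\label{induction} Let $G \subseteq \GL_{n,R}$ be co-affine. Let $A$ be a finitely presented $R$-algebra with an action of $G$, and let $M$ be a finitely presented equivariant $A$-module. Let $A'$ and $M'$ be the $\GL_n$-modules induced from $A$ and $M$.
\begin{itemize}
\item[$(i)$] The $R$-algebra $A'$ and the $A'$-module $M'$ are finitely presented. If $A$ is flat or smooth over $R$, then so is $A'$.
\item[$(ii)$] For any $R$-module $N$, we have $H^*(\GL_n,M' \otimes_R N) \cong H^*(G,M \otimes_R N)$, naturally in $N$ and compatibly with products.
\end{itemize}
\end{lem}

Let $X = \Spec A$. The quotient $X'$ of $\GL_n \times X$ by the diagonal action of $G$ is affine over $\GL_n/G$, by descent along the torsor $\GL_n \to \GL_n/G$. It is therefore affine, and its ring is $A'$. The morphism $\GL_n \times X \to X'$ is a $G$-torsor, hence is faithfully flat and finitely presented, and the pullback of $M' \otimes_R N$ along it is the pullback of $M \otimes_R N$ from $X$. Part $(i)$ follows by descent. Moreover, $M' \otimes_R N$ is induced from $M \otimes_R N$, and induction is exact. Part $(ii)$ is then Shapiro's lemma (\cite{Jantzen}, I.4.6 and I.5.13).

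\subsection{}\label{lattices} From now on, $\G$ denotes the group scheme $\GL_n$ over $\Z$. A \textbf{lattice} is a $\G$-module which is free of finite rank over $\Z$. By (\cite{Serre}, Propositions 2 and 3), any finite subset of a $\G$-module lies in the image of a morphism from a lattice. In particular, a finitely generated $R$-algebra with an action of $\G_R$ is an equivariant quotient of $\Sym(W) \otimes R$ for some lattice $W$.

We will use the following finiteness results over $\Z$.

\begin{teo}[\cite{FvdK}, Theorem 3; \cite{vdK1}, \S 10]\label{known} Let $P$ be a finitely generated $\Z$-algebra with an action of $\G$, and let $M$ be a finitely generated equivariant $P$-module.
\begin{itemize}
\item[$(a)$] The ring $P^{\G}$ is finitely generated, and each $H^i(\G,M)$ is a finitely generated $P^{\G}$-module.
\item[$(b)$] If $P$ is killed by a positive integer, then $H^*(\G,P)$ is a finitely generated ring, and $H^*(\G,M)$ is a finitely generated module over it.
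\end{itemize}
\end{teo}

The statements about $M$ follow from those about algebras, applied to the square-zero extension $P \oplus M$. Part $(b)$ builds on \cite{TvdK}.

\section{D\'evissage of equivariant modules}\label{devissage}

\subsection{}\label{setup} In this section and the next one, $R$ is stably coherent, $W$ is a lattice of rank $r$, and $P = \Sym(W)$. Let $\Cat$ be the category of finitely presented $P_R$-modules which are equivariant under $\G_R$. It is abelian, since $P_R$ is coherent. An object of $\Cat$ is \textbf{extended} if it is isomorphic to $P \otimes N$, for a $\G_R$-module $N$ which is finitely presented over $R$. We do not require $N$ to be flat.

\begin{lem}\label{graded} Let us grade $P$ by placing $W$ in degree $1$. Let $M$ be an object of $\Cat$, with a compatible grading by $\G_R$-submodules $M_d$. Then $M$ has a resolution of length at most $r$ by extended objects.
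\end{lem}

We truncate the Koszul resolution of the diagonal. Let $K_i = P \otimes \Lambda^i W \otimes M$, with $P$ acting on the first factor. Its differential is $\partial' - \partial''$, where for $w = w_1 \wedge \dots \wedge w_i$ we set
\begin{align*}
\partial'(f \otimes w \otimes x) &= \sum_j (-1)^{j-1} f w_j \otimes w^{(j)} \otimes x, \\
\partial''(f \otimes w \otimes x) &= \sum_j (-1)^{j-1} f \otimes w^{(j)} \otimes w_j x,
\end{align*}
and $w^{(j)}$ is obtained from $w$ by omitting $w_j$. Let $t_1,\dots,t_r$ be a basis of $W$. Then $K$ is the Koszul complex of the operators $t_j \otimes 1 - 1 \otimes t_j$ on $P \otimes M$. Each of them is monic of degree one in its own variable, so they form a regular sequence, with quotient $M$. Thus $K$ is a resolution of $M$ by equivariant $P_R$-modules. Its terms need not be finitely generated.

Let $M_{\leq d}$ be the sum of the components of $M$ of degree at most $d$. It is a finitely presented $R$-module, and it vanishes for $d \ll 0$. Hence
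$$
F_d K_i = P \otimes \Lambda^i W \otimes M_{\leq d-i}
$$
is an extended object. The map $\partial'$ sends $F_dK$ into $F_{d-1}K$, and $\partial''$ preserves $F_dK$. We obtain an exhaustive filtration of $K$ by subcomplexes, with
$$
H_i(F_dK/F_{d-1}K) = P \otimes (T_i)_d,
$$
where $T_i$ is the $i$-th homology module of the graded Koszul complex $(\Lambda^\bullet W \otimes M, \partial'')$.

Since $P_R$ is coherent, $T_i$ is finitely generated over $P_R$. It is killed by $W$, so it is finitely generated over $R$. There is therefore an integer $b$ such that $(T_i)_d = 0$ for all $i$ and all $d > b$. The inclusion of $F_bK$ in $K$ is then a quasi-isomorphism, and $F_bK$ is the required resolution.

\begin{prop}\label{syzygy} Every object $M$ of $\Cat$ has a resolution of length at most $r+1$ by extended objects.
\end{prop}

By \ref{lattices}, the module $M$ is the cokernel of a morphism $P_R \otimes L_1 \to P_R \otimes L_0$, where $L_0$ and $L_1$ are lattices. The image of $L_1$ consists of elements of degree at most $e$, for some $e$. Let $\widetilde{P} = P[t] = \Sym(W \oplus \Z t)$, where $t$ is invariant. Setting $t=1$ identifies $\widetilde{P}_e$ with $P_{\leq e}$ as a $\G$-module. Our morphism thus lifts to a morphism of graded equivariant modules
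$$
\widetilde{P}_R(-e) \otimes L_1 \to \widetilde{P}_R \otimes L_0,
$$
whose cokernel $\widetilde{M}$ satisfies $\widetilde{M}/(t-1)\widetilde{M} = M$. Lemma \ref{graded} provides an exact sequence
$$
0 \to \widetilde{P} \otimes N_{r+1} \to \dots \to \widetilde{P} \otimes N_0 \to \widetilde{M} \to 0.
$$
Multiplication by $t-1$ is injective on $\widetilde{P} \otimes N_i = (P \otimes N_i)[t]$. It is injective on $\widetilde{M}$ as well, as one sees on the component of lowest degree of an element. The sequence therefore remains exact modulo $t-1$, which proves \ref{syzygy}.

\begin{teo}\label{generation} Let $\mathcal{T}$ be a class of objects of $\Cat$ with the following two properties:
\begin{itemize}
\item[$(1)$] If two terms of a short exact sequence in $\Cat$ belong to $\mathcal{T}$, then so does the third.
\item[$(2)$] For any lattice $L$ and any finitely presented $R$-module $N$ with trivial action, the object $P \otimes L \otimes N$ belongs to $\mathcal{T}$.
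\end{itemize}
Then every object of $\Cat$ belongs to $\mathcal{T}$.
\end{teo}

By \ref{syzygy} and $(1)$, it is enough to treat an extended object $P \otimes N$. We argue by induction on highest weights, as in (\cite{vdK1}, \S 4).

Let $N = \bigoplus_\mu N_\mu$ be the weight decomposition under the diagonal torus. The set of weights of $N$ is finite, and stable under the Weyl group. Let $\Sigma(N)$ be the set of dominant weights which are less than or equal to some weight of $N$ in the dominance order. This set is finite, and we proceed by induction on its cardinality. If it is empty, then $N=0$.

Otherwise, let $\lambda$ be maximal among the weights of $N$. It is dominant. The Weyl module $\Delta(\lambda)$ is a lattice whose weights are all $\leq \lambda$, and whose $\lambda$-weight space is $\Z$. Its universal property (\cite{FvdK}, Proposition 21) gives a morphism of $\G_R$-modules
$$
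u : \Delta(\lambda) \otimes N_\lambda \to N,
$$
with trivial action on $N_\lambda$, which is bijective on $\lambda$-weight spaces. Let $N'$ be the kernel or the cokernel of $u$. It is finitely presented, since $R$ is coherent. Each of its weights is different from $\lambda$, and is either $\leq \lambda$ or a weight of $N$. By maximality of $\lambda$, we get $\Sigma(N') \subseteq \Sigma(N) \setminus \{\lambda\}$. Thus $P \otimes N'$ belongs to $\mathcal{T}$ by induction.

The functor $P \otimes -$ is exact, and $P \otimes \Delta(\lambda) \otimes N_\lambda$ belongs to $\mathcal{T}$ by $(2)$. Two applications of $(1)$ show that $P \otimes \mathrm{im}(u)$, and then $P \otimes N$, belong to $\mathcal{T}$.

\section{Proof of the finiteness theorem}\label{proofmain}

We keep the notation of \ref{setup}.

\begin{lem}\label{tor} Let $B$ be a polynomial ring over $\Z$, let $E$ be a finitely generated $B$-module, and let $N$ be a finitely presented $R$-module. Then $E \otimes N$ and $\Tor_1^{\Z}(E,N)$ are finitely presented $B_R$-modules.
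\end{lem}

Indeed, a resolution of $E$ by finite free $B$-modules is also a flat resolution over $\Z$. Its tensor product with $N$ is a complex of finitely presented modules over the coherent ring $B_R$.

\begin{prop}\label{degreewise} Let $B$ be a polynomial ring over $\Z$ with a surjection onto $P^{\G}$, cf. \ref{known}$(a)$. For any $M$ in $\Cat$ and any $i$, the $B_R$-module $H^i(\G,M)$ is finitely presented.
\end{prop}

Let $\mathcal{T}$ be the class of objects for which the conclusion holds for all $i$. It satisfies \ref{generation}$(1)$, by the long exact cohomology sequence and the coherence of $B_R$. For $L$ and $N$ as in \ref{generation}$(2)$, we have $C(P \otimes L \otimes N) = C(P \otimes L) \otimes N$, and the terms of $C(P \otimes L)$ are torsion-free. The universal coefficient theorem gives an exact sequence
$$
0 \to E^i \otimes N \to H^i(\G, P \otimes L \otimes N) \to \Tor_1^{\Z}(E^{i+1},N) \to 0,
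$$
where $E^i = H^i(\G,P \otimes L)$. This sequence is $B_R$-linear by naturality. Each $E^i$ is finitely generated over $B$ by \ref{known}$(a)$, so the outer terms are finitely presented by \ref{tor}. Thus $\mathcal{T}$ satisfies \ref{generation}$(2)$, and Theorem \ref{generation} applies.

\subsection{}\label{operators} Let $e$ be a positive integer. By \ref{known}$(b)$, the ring $H^*(\G,P/eP)$ has finitely many homogeneous generators. Taking those of even degree and the squares of the others, we obtain a polynomial ring $\Theta$ over $\Z$, graded in even nonnegative degrees, and a graded homomorphism
$$
\Theta \to H^*(\G,P/eP)
$$
whose target is a finite $\Theta$-module.

Let $E$ be a finitely presented graded $\Theta_R$-module. We note that each truncation $E^{\geq j}$ is again finitely presented. Indeed, it is finitely generated, since the ideals $\Theta^{\geq k}$ of the noetherian ring $\Theta$ are, and $\Theta_R$ is coherent.

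\begin{prop}\label{torsion} For any $M$ in $\Cat$ killed by $e$, the $\Theta_R$-module $H^*(\G,M)$ is finitely presented.
\end{prop}

We apply \ref{generation} over the stably coherent ring $R/eR$. Condition $(1)$ holds because the long exact sequence attached to a short exact sequence of equivariant $P/eP$-modules is $\Theta$-linear.

For condition $(2)$, write $e = p_1 \cdots p_k$ as a product of primes. The submodules $p_1 \cdots p_j N$ of $N$ are finitely presented, so by $(1)$ we may assume that $N$ is killed by a prime $p$ dividing $e$. Since $N$ is flat over $\mathbb{F}_p$, we then have
$$
H^*(\G,P \otimes L \otimes N) = H^*(\G,P \otimes L/pL) \otimes N.
$$
The first factor is finitely generated over $\Theta$ by \ref{known}$(b)$, and we conclude by \ref{tor}.

\begin{prop}\label{bounded} Let $A$ be the quotient of $P_R$ by a finitely generated $\G_R$-stable ideal. Assume that a positive integer $m$ kills $H^i(\G,A)$ for all $i>0$. Then there is a homomorphism from a polynomial ring over $R$ to the even part of $H^*(\G,A)$, for which $H^*(\G,A)$ is a finitely presented module.
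\end{prop}

For $e \geq 1$, let $\Lambda_e = \Z \oplus \Z\varepsilon$ be the differential graded ring in which $\varepsilon$ has degree $-1$, with $\varepsilon^2=0$ and $d\varepsilon = e$. Let $\mathcal{H}_e$ be the cohomology ring of $C(A) \otimes \Lambda_e$. Sending $\varepsilon$ to $m\varepsilon$ defines a homomorphism $\Lambda_{m^2} \to \Lambda_m$.

Let $\Theta$ be as in \ref{operators} for the integer $m^2$. Since $P$ is torsion-free, the homomorphism $C(P) \otimes \Lambda_{m^2} \to C(P/m^2P)$ is a quasi-isomorphism. We thus have ring homomorphisms
$$
\Theta_R \to \mathcal{H}_{m^2} \xrightarrow{\ \rho\ } \mathcal{H}_m.
$$

Let $e$ be $m$ or $m^2$. The kernel of the surjection $C(A) \otimes \Lambda_e \to C(A/eA)$ contains the differential graded ideal $C(A[e])\varepsilon$. The quotient of this kernel by this ideal is the cone of the isomorphism $C(A/A[e]) \to C(eA)$, hence is acyclic. Moreover, $C(P) \otimes \Lambda_e$ acts on $C(A[e])\varepsilon$ through $C(P/eP)$. We obtain a $\Theta_R$-linear long exact sequence
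$$
\cdots \to H^{i+1}(\G,A[e]) \to \mathcal{H}_e^i \to H^i(\G,A/eA) \to H^{i+2}(\G,A[e]) \to \cdots.
$$
The modules $A[e]$ and $A/eA$ belong to $\Cat$ and are killed by $m^2$. By \ref{torsion}, the $\Theta_R$-module $\mathcal{H}_e$ is finitely presented, and so is $\mathcal{H}_e^{\geq 0}$ by \ref{operators}.

We also have short exact sequences
$$
0 \to H^i(\G,A)/e \to \mathcal{H}^i_e \to H^{i+1}(\G,A)[e] \to 0.
$$
The homomorphism $\rho$ induces the natural surjection on the left terms, and multiplication by $m$ on the right terms. The latter map vanishes for $i \geq 0$. Hence $\rho(\mathcal{H}_{m^2}^{\geq 0})$ is the subring $H^*(\G,A)/m$ of $\mathcal{H}_m$. This subring therefore contains the image of $\Theta_R$, and is a finitely presented $\Theta_R$-module. The same holds for its part of positive degree, which is $H^{>0}(\G,A)$.

Let us lift the images of the variables of $\Theta$ to homogeneous elements of $H^*(\G,A)$. With $B$ as in \ref{degreewise}, this gives a homomorphism from $(B \otimes \Theta)_R$ to the even part of $H^*(\G,A)$. The ideal $H^{>0}(\G,A)$ is finitely presented over $\Theta_R$, and the quotient $A^{\G}$ is finitely presented over $B_R$ by \ref{degreewise}. By \ref{changering}$(a)$, both are finitely presented over $(B \otimes \Theta)_R$, and hence so is $H^*(\G,A)$.

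\subsection{} We now prove Theorem \ref{main}. A faithfully flat and finitely presented $R$-algebra is stably coherent. Cohomology commutes with such a base change, and finite presentation of algebras and of modules descends along it. We may therefore assume that $G$ is co-affine, and then, by \ref{induction}, that $G = \G_R$. By \ref{lattices}, the algebra $A$ is an equivariant quotient of some $P_R$. The kernel is finitely generated, so $A$ and $M$ are objects of $\Cat$.

By \ref{degreewise}, the $B_R$-modules $A^G$ and $H^i(G,M)$ are finitely presented. Parts $(1)$ and $(2)$ follow from \ref{changering}.

For part $(3)$, we apply \ref{bounded} to the square-zero extension $A \oplus M$, after enlarging $W$. The ring $H^*(G,A) \oplus H^*(G,M)$ is thus a finitely presented module over a polynomial ring $B'$ over $R$, which acts centrally. In particular it is a finitely generated $R$-algebra, so its square-zero ideal $H^*(G,M)$ is a finitely generated $H^*(G,A)$-module, and hence a finitely generated $B'$-module. Since $B'$ is coherent, this ideal and the quotient $H^*(G,A)$ are finitely presented $B'$-modules. We conclude again by \ref{changering}.

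It remains to check that the hypothesis of $(3)$ holds when $G$ is finite locally free. Such a $G$ comes from a noetherian subring of $R$. By (\cite{vdK2}, Theorem 1), a single positive integer then kills $H^i(G,N)$ for all $G$-modules $N$ and all $i>0$. This ends the proof of Theorem \ref{main}.

\begin{cor}\label{prufer} Let $V$ be a Pr\"ufer domain, for instance a valuation ring. Let $G$ be a reductive or finite locally free group scheme over $V$, acting on a torsion-free $V$-algebra $A$ of finite type. Then $A^G$ is a flat and finitely presented $V$-algebra.

If moreover $A$ is graded by $G$-submodules in nonnegative degrees, with $A_0 = V$, then $\Proj(A^G)$ is a flat, projective and finitely presented model of the GIT quotient of the generic fiber of $\Proj(A)$.
\end{cor}

Indeed, torsion-free $V$-modules are flat, and a flat algebra of finite type over a domain is finitely presented (\cite{RG}, I.3.4.7). Thus Theorem \ref{main} applies to $A$. The last assertion follows, since invariants commute with localization.

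\section{The necessity of coherence}\label{necessity}

In this section, $R$ is an arbitrary ring.

\begin{lem}\label{degreeone} Let $B$ be a polynomial ring over $R$, and let $\Gamma$ be a finite group acting linearly on a $B$-module $E$. If the $R$-algebra $\Sym_B(E)^\Gamma$ is finitely generated, then so is the $B$-module $E^\Gamma$.
\end{lem}

Indeed, this algebra is graded, with $B$ in degree $0$ and $E^\Gamma$ in degree $1$. In a finite set of homogeneous generators, those of degree $1$ generate $E^\Gamma$ over $B$.

\begin{constr}\label{actions} Let $B$ be a polynomial ring over $R$, let $M$ be a $B$-module and let $m \geq 2$. We consider two actions of $\Gamma = \Z/m\Z$.
\begin{itemize}
\item[$(a)$] Let $f : B^k \to M[m]$ be $B$-linear. The automorphism $(x,y) \mapsto (x,y+f(x))$ defines an action of $\Gamma$ on $B^k \oplus M$. Its module of invariants is $\ker(f) \oplus M$.
\item[$(b)$] The group $\Gamma$ acts by cyclic permutations on the module of $m$-tuples of elements of $M$ with sum zero, which is isomorphic to $M^{m-1}$. Its module of invariants is isomorphic to $M[m]$.
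\end{itemize}
\end{constr}

\subsection{} We now prove Theorem \ref{converse}. The implication $(i) \Rightarrow (ii)$ is Theorem \ref{main}, and $(iii)$ is a special case of $(ii)$. Permutation matrices make $\Z/m\Z$ a co-affine subgroup of $\GL_m$, so $(iii)$ implies $(iv)$ by \ref{induction}.

Assume $(iv)$. Let $B$ be a polynomial ring over $R$, and let $f : B^k \to B$ be a linear map. Since $mB=0$, we can apply \ref{actions}$(a)$ with $M = B$. The algebra $\Sym_B(B^k \oplus B)$ is a polynomial ring over $R$, so $\ker(f)$ is finitely generated by \ref{degreeone}. Thus $B$ is coherent, which proves $(i)$.

\begin{rema} In Theorem \ref{main}, it is not enough to assume that $A$ is finitely generated. Let $V$ be a valuation ring of characteristic $p$ whose maximal ideal $\mathfrak{m}$ is not principal, and apply \ref{actions}$(a)$ to the projection $V \to V/\mathfrak{m}$. By \ref{degreeone}, the invariants of $\Z/p\Z$ in $\Sym_V(V \oplus V/\mathfrak{m})$ are not finitely generated.
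\end{rema}

\begin{teo}\label{finite} For any ring $R$, the following are equivalent:
\begin{itemize}
\item[$(i)$] For any polynomial ring $B$ over $R$, any finitely presented $B$-module $M$ and any $m \geq 1$, the $B$-module $M[m]$ is coherent.
\item[$(ii)$] For any finite locally free group scheme $G$ over $R$ acting on a finitely presented $R$-algebra $A$, the $R$-algebra $A^G$ is finitely presented.
\item[$(iii)$] For any finite cyclic group $\Gamma$ acting on a finitely presented $R$-algebra $A$, the $R$-algebra $A^\Gamma$ is finitely generated.
\end{itemize}
\end{teo}

Clearly $(ii)$ implies $(iii)$. Assume $(iii)$, and let $M$ be as in $(i)$. By \ref{degreeone} and \ref{actions}$(b)$, the module $M[m]$ is finitely generated. By \ref{degreeone} and \ref{actions}$(a)$, so is the kernel of any linear map $B^k \to M[m]$. Thus $M[m]$ is coherent.

Assume $(i)$, and let $G$ and $A$ be as in $(ii)$. The ring $A$ is integral over $A^G$. Taking the coefficients of integral equations for its generators, we find a polynomial ring $B$ over $R$ and a homomorphism $B \to A^G$ for which $A$ is a finite $B$-module. As $A$ is a finitely presented $B$-algebra, it is a finitely presented $B$-module. By \ref{changering}$(b)$, it is enough to show that $A^G$ is a finitely presented $B$-module.

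The augmentation $R[G]^\vee \to R$ of the dual Hopf algebra is a surjection of $G$-modules. By (\cite{vdK2}, Theorem 1), some positive integer $m$ kills the obstruction to lifting $1$ to an invariant element. There is thus a left invariant measure on $G$ of total mass $m$. It defines a $B$-linear endomorphism $\phi$ of $A$, with image in $A^G$, which is multiplication by $m$ on $A^G$. In particular $\phi(m-\phi)=0$.

Let $\delta : A \to A \otimes_R R[G]$ be the first differential of $C(A)$. It is $B$-linear, with kernel $A^G$. The modules $A^G/\phi A$ and $\ker(\phi)/(m-\phi)A$ are killed by $m$, so they are the respective kernels of the maps
$$
(A/\phi A)[m] \xrightarrow{\ \delta\ } (A \otimes_R R[G])[m], \qquad (A/(m-\phi)A)[m] \xrightarrow{\ \phi\ } A[m].
$$
They are coherent by $(i)$. It follows that $\ker(\phi)$ is finitely generated, so that $\phi A$ is finitely presented. Finally $A^G$ is an extension of $A^G/\phi A$ by $\phi A$, hence is finitely presented.

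\section{Flattening of rings of invariants}\label{flattening}

\begin{prop}\label{complex} Let $R$ be any ring, and let $G$ be a co-affine group scheme over $R$, acting on a flat and finitely presented $R$-algebra $A$. There exist a polynomial ring $B$ over $R$, a homomorphism $B \to A^G$, and a morphism $d : E^0 \to E^1$ of finitely presented $B$-modules, both flat over $R$, with a $B$-linear isomorphism
$$
(A \otimes_R N)^G \cong \ker(E^0 \otimes_R N \to E^1 \otimes_R N)
$$
which is natural in the $R$-module $N$.
\end{prop}

We use Grothendieck duality, as Hall does for proper stacks in \cite{Hall}. By \ref{induction} we may assume that $G = \G_R$. By (\cite{EGA}, \S 8 and 11.2.6), the algebra $A$ and its action come from a flat algebra of finite type over a finitely generated subring of $R$. The statement is stable under base change, so we may assume that $R$ is finitely generated over $\Z$.

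By \ref{known}$(a)$, we can choose $B$ with a surjection onto $A^G$. Let $\omega$ be a dualizing complex for $R$, represented by a bounded complex of finitely generated modules. Then $B \otimes_R \omega$ is a dualizing complex for $B$.

Let $Y$ be a bounded below complex of $B$-modules which are flat over $R$. The functor $Y \otimes_R -$ preserves quasi-isomorphisms between bounded below complexes. For a finitely generated $R$-module $N$, let $D_N$ be a bounded above complex of finite free $R$-modules representing $\RHom_R(N,\omega)$. Biduality gives an isomorphism
\begin{equation}\label{bidual}
Y \otimes_R N \cong Y \otimes_R \Hom_R(D_N,\omega) = \Hom_R(D_N, Y \otimes_R \omega)
\end{equation}
in the derived category of $B$, which is natural in $N$. The equality holds because each total degree involves only finitely many terms. The right side depends on $Y$ only through the object $Y \otimes_R \omega$ of that derived category.

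By \ref{known}$(a)$, the bounded below complex $C(A) \otimes_R \omega$ has finitely generated cohomology modules over $B$. Its dual with respect to $B \otimes_R \omega$ is therefore represented by a bounded above complex $Q$ of finite free $B$-modules, cf. (\cite{Stacks}, 0A7C). Let $E = \Hom_B(Q,B)$. This is a bounded below complex of finite free $B$-modules, and biduality gives $C(A) \otimes_R \omega \cong E \otimes_R \omega$. Applying (\ref{bidual}) to $Y = C(A)$ and to $Y=E$, we obtain natural isomorphisms
$$
H^i(G, A \otimes_R N) \cong H^i(E \otimes_R N)
$$
for finitely generated $N$, and then for all $N$ by taking filtered colimits.

In particular $E \otimes_R N$ is exact in negative degrees for every $N$, so the cokernel of $E^{-1} \to E^0$ is flat over $R$. Replacing $E^0$ with this cokernel proves \ref{complex}.

\subsection{}\label{criterion} In the situation of \ref{complex}, let $K$, $I$ and $J$ be the kernel, the image and the cokernel of $d$. By naturality, the base change map $A^G \otimes_R N \to (A \otimes_R N)^G$ is identified with $K \otimes_R N \to \ker(d \otimes N)$. Its cokernel is
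$$
\ker(I \otimes_R N \to E^1 \otimes_R N) = \Tor_1^R(J,N),
$$
and its kernel is $\Tor_1^R(I,N) = \Tor_2^R(J,N)$. Considering the $R$-algebras $R \oplus N$, we see that the formation of $A^G$ commutes with any base change if and only if $J$ is flat over $R$.

\subsection{}\label{recall} Let $S$ and $U$ be as in Theorem \ref{blowup}. A blow-up of $S$ is \textbf{$U$-admissible} if its center is finitely presented and disjoint from $U$. We use the following known facts.
\begin{itemize}
\item[$(a)$] A composition of $U$-admissible blow-ups is $U$-admissible, and finitely many of them are dominated by a single one. If $S_0 \subseteq S$ is a quasi-compact open subset, any $(U \cap S_0)$-admissible blow-up of $S_0$ extends to a $U$-admissible blow-up of $S$. See (\cite{RG}, I.5.1).
\item[$(b)$] Let $\mathcal{F}$ be a quasi-coherent module of finite type on an affine space over $S$, which is finitely presented and flat over $U$. After a suitable $U$-admissible blow-up $S' \to S$, its strict transform is finitely presented and flat over $S'$. This is the flattening theorem (\cite{RG}, I.5.2.2), in the form of (\cite{Stacks}, 0815) and (\cite{Guignard}, Theorem 1.1).
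\item[$(c)$] Let $B$ be a polynomial ring over a ring $R$. The kernel of a surjection between finitely presented $B$-modules which are flat over $R$ is finitely presented and flat over $R$, and its formation commutes with any base change. The finite presentation follows by descending the surjection to a noetherian subring over which both modules are flat (\cite{EGA}, 11.2.6).
\end{itemize}

\subsection{} We now prove Theorem \ref{blowup}. We first blow up an ideal of finite type with zero locus $S \setminus U$. By \ref{recall}$(a)$, we may thus assume that $U$ is the complement of an effective Cartier divisor $D$. The inverse image of $D$ in any further blow-up is an effective Cartier divisor. A strict transform which is flat has no nonzero section supported on this divisor, and so it is the quotient of the pullback by all such sections.

If $(1)$ and $(2)$ hold on a $U$-admissible blow-up, then by $(2)$ they hold on any $U$-admissible blow-up which dominates it. In view of \ref{recall}$(a)$, we may therefore replace $S$ by a $U$-admissible blow-up, or by the members of a finite affine open cover. Writing $\A$ locally as a quotient of a polynomial algebra and using \ref{recall}$(b)$, we are reduced to the following case: $S = \Spec R$, the divisor $D$ is defined by an element $s$, the group $G$ is co-affine, and $\A$ is given by a flat and finitely presented $R$-algebra $A$.

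Let $B$, $d$, $I$ and $J$ be as in \ref{complex} and \ref{criterion}. The hypothesis on $U$ implies that $J[1/s]$ is flat over $R$. By \ref{recall}$(c)$, the module $I[1/s]$ is flat over $R$ and finitely presented over $B[1/s]$. By \ref{recall}$(b)$, there is a $U$-admissible blow-up $S' \to S$ such that the quotient $I'$ of $I_{S'}$ by its $s$-power torsion is flat over $S'$ and finitely presented over $B_{S'}$. Since $E^1_{S'}$ has no $s$-torsion, the pullback of $d$ factors as
$$
E^0_{S'} \twoheadrightarrow I' \to E^1_{S'}.
$$
Let $K'$ be the kernel of the first map. By \ref{recall}$(c)$, it is flat over $S'$ and finitely presented over $B_{S'}$, and for any affine $S'$-scheme $T$ we have
\begin{equation}\label{inclusion}
K'_T = \ker(E^0_T \to I'_T) \subseteq \ker(d_T) = (A_T)^G.
\end{equation}

Assume that $s$ is not a zero divisor on $T$. Then $I'_T$ has no $s$-torsion, because it is flat. The map $I'_T \to E^1_T$ becomes injective after inverting $s$, because $J[1/s]$ is flat. It is therefore injective, and (\ref{inclusion}) is an equality. This applies in particular to the affine open subsets of $S'$, so that $K' = \A'^G$. Property $(1)$ now follows from \ref{changering}$(b)$, and property $(2)$ from (\ref{inclusion}).

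Finally, assume that the original scheme $S$ is integral. By generic flatness, there is a nonempty affine open subset over which $G$ is co-affine and $\A$ is flat and finitely presented. By generic flatness again, the module $J$ of \ref{criterion} is flat over a smaller nonempty affine open subset $U$. This subset satisfies the hypotheses of Theorem \ref{blowup}, whose proof is now complete.

\begin{thebibliography}{BOW24}

\bibitem[Alp14]{Alper} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. \textbf{1} (2014), 489--531.

\bibitem[BOW24]{BOW} D. Bragg, M. Olsson and R. Webb, \emph{Ample vector bundles and moduli of tame stacks}, arXiv:2407.01743.

\bibitem[EGA IV]{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[FvdK10]{FvdK} V. Franjou and W. van der Kallen, \emph{Power reductivity over an arbitrary base}, Doc. Math., Extra volume Suslin (2010), 171--195.

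\bibitem[FS97]{FS} E. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997), 209--270.

\bibitem[Gla89]{Glaz} S. Glaz, \emph{Commutative coherent rings}, Lecture Notes in Math. 1371, Springer, 1989.

\bibitem[Gui18]{Guignard} Q. Guignard, \emph{A new proof of Raynaud-Gruson's flattening theorem}, arXiv preprint, 2018.

\bibitem[Hab75]{Haboush} W. Haboush, \emph{Reductive groups are geometrically reductive}, Ann. of Math. \textbf{102} (1975), 67--83.

\bibitem[Hal14]{Hall} J. Hall, \emph{Cohomology and base change for algebraic stacks}, Math. Z. \textbf{278} (2014), 401--429.

\bibitem[HL26]{HallLi} J. Hall and O. Li, \emph{Finiteness theorems for pseudo-coherent complexes on algebraic stacks}, arXiv:2609.24420.

\bibitem[Jan03]{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

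\bibitem[Nag64]{Nagata} M. Nagata, \emph{Invariants of a group in an affine ring}, J. Math. Kyoto Univ. \textbf{3} (1964), 369--377.

\bibitem[RG71]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Ser68]{Serre} J.-P. Serre, \emph{Groupes de Grothendieck des sch\'emas en groupes r\'eductifs d\'eploy\'es}, Publ. Math. IH\'ES \textbf{34} (1968), 37--52.

\bibitem[Ses77]{Seshadri} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. \textbf{26} (1977), 225--274.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[TvdK10]{TvdK} A. Touz\'e and W. van der Kallen, \emph{Bifunctor cohomology and cohomological finite generation for reductive groups}, Duke Math. J. \textbf{151} (2010), 251--278.

\bibitem[vdK11]{vdK1} W. van der Kallen, \emph{Good Grosshans filtration in a family}, arXiv:1109.5822.

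\bibitem[vdK23]{vdK2} W. van der Kallen, \emph{A Friedlander-Suslin theorem over a noetherian base ring}, arXiv:2212.14600.

\bibitem[Zav21]{Zavyalov} B. Zavyalov, \emph{Quotients of admissible formal schemes and adic spaces by finite groups}, arXiv:2102.02762.

\end{thebibliography}

\end{document}
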